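\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}
\newtheorem{predl}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\pin}{\psi^{\rm in}}
\newcommand{\pout}{\psi^{\rm out}}
\newcommand{\Proof}{\noindent\underline{\emph{Proof}:} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Classical-Quantum Correspondence\\ and\\ the Connection Problem for the Quantum Painlev\'e II Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum Painlev\'e II equation describes a particle in the potential
$\frac12x^4-\frac t2x^2-\ve x$, which changes from one well to two as $t$ runs from $-\infty$ to $+\infty$. We find its transition probabilities exactly, for every $\hbar>0$, every bias $\ve$ and every initial level. Up to the phases of the asymptotic states, the scattering matrix consists of the orthonormal Al-Salam--Carlitz polynomials with $q=e^{-2\pi\hbar}$. For the $O(d)$-symmetric oscillator it consists of the little $q$-Laguerre polynomials. The proof includes the Schr\"odinger equation in a compatible pair of linear problems. The second problem supplies a bounded integral of motion, which is tridiagonal in the initial states and diagonal in the final ones.
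\end{abstract}

\tableofcontents

\section{Introduction}

The second Painlev\'e equation
\begin{equation}\label{P2}
\ddot x=tx-2x^3+\ve
\end{equation}
is the normal form for the slow passage of a Hamiltonian system through a pitchfork bifurcation \cite{Hab,Mar}. Its connection problem asks for the oscillations at $t\to+\infty$ in terms of those at $t\to-\infty$. The solution is due to A.~Its and A.~Kapaev \cite{IK}; see \cite{FIKN} for the general theory and \cite{ILTZ} for recent work.

We deal with the quantum version of (\ref{P2}):
\begin{equation}\label{Sch}
i\hbar\,\p_t\psi=H\psi,\qquad
H=\frac{p^2}{2}+\frac{x^4}{2}-\frac{t x^2}{2}-\ve x,\qquad p=-i\hbar\,\p_x ,
\end{equation}
where $\psi(t)\in L^2(\mathbb R)$, $\hbar>0$ and $\ve\in\mathbb R$. It is the simplest model of a quantum system driven through a symmetry-breaking transition at finite speed. A general Hamiltonian $p^2/2m_0+\lambda x^4-\gamma tx^2-Fx$ with $m_0,\lambda,\gamma>0$ and Planck constant $\hbar_0$ is brought to this form by scaling, with $\hbar=\hbar_0\lambda/(m_0\gamma)$ and $\ve=(F/\gamma)\sqrt{\lambda/2m_0}$. Thus large $\hbar$ means slow passage. The quantum connection problem is the following. If the particle starts at level $n$ of the single well, with what probability does it end at level $m$ of a given one of the two wells?

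Three lines of earlier work come close to this question. In the semiclassical approach the classical connection formulas are averaged over fluctuations of the initial data \cite{IT,TSCS}, which requires small $\hbar$. Next, certain many-boson Landau--Zener models of Gaudin type have been solved, at the physical level of rigor, by deforming a path in a plane of two times \cite{SS,SYCPS,MCSS,TSCS}. Their solutions contain $q$-Pochhammer symbols, and we expect the ground state distributions (\ref{A2}) with $d=1,2$ to be formal scaling limits of some of them. On the algebraic side, H.~Nagoya constructed integral solutions of the quantum Painlev\'e equations for special parameters \cite{Nag}, and M.~Mazzocco related the quantized monodromy manifolds to the $q$-Askey scheme \cite{Maz}. As far as we know, the transition probabilities of (\ref{Sch}) itself have not been found at finite $\hbar$.

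Our approach resembles the Classical-Quantum Correspondence of A.~Zabrodin and A.~Zotov \cite{ZZ1,ZZ}, which goes back to an observation of B.~Suleimanov \cite{Sul}. There the non-stationary Schr\"odinger equation is one member of a compatible pair of linear problems, and compatibility gives a functional equation that selects the Painlev\'e potentials. In \cite{ZZ} the coordinate serves as the spectral parameter, the time is imaginary and the Planck constant equals one. For real time and arbitrary $\hbar$ we use a pair with a spin and a separate spectral parameter $z>0$:
\begin{equation}\label{pair}
\left\{\begin{array}{ll}
i\p_t\Psi=K\Psi, & K=\hbar^{-1}H+z\sigma_3+x\sigma_1,\\[4pt]
i\p_z\Psi=A\Psi, & A=(4z^2+t-2x^2)\sigma_3+(4zx-\ve/z)\sigma_1-2p\,\sigma_2 .
\end{array}\right.
\end{equation}
Here $\sigma_j$ are the Pauli matrices. In the Heisenberg picture (\ref{pair}) is the Flaschka--Newell pair \cite{FN} with non-commuting entries, as in \cite{BC,BCR}. We also borrow from \cite{IK} the idea of computing one conserved quantity at both ends of the time axis, and from \cite{SYCPS} the idea of treating the two flows as unitary evolutions with separated level crossings.

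{\bf The aim of this paper} is to solve the quantum connection problem by means of (\ref{pair}). Put $\tau=|t|$ and
\begin{equation}\label{T}
(T_\nu u)(x)=\tau^{1/8}u(X),\qquad X=\tau^{1/4}\bigl(x-\nu\sqrt{\tau/2}\,\bigr),
\end{equation}
where $\nu=0$ for $t<0$, while $\nu=\pm1$ labels the wells for $t>0$. Let $e_0,e_1,\dots$ be the normalized eigenfunctions of
$$
h=\tfrac12(P^2+\omega^2X^2),\qquad P=-i\hbar\,\p_X,
$$
with $\omega=1$ for $\nu=0$ and $\omega=\sqrt2$ for $\nu=\pm1$. The state $\pin_n$ is the solution of (\ref{Sch}) that approaches $T_0e_n$ in norm as $t\to-\infty$, up to a time-dependent phase. The state $\pout_{m,\nu}$ approaches $T_\nu e_m$ in the same sense as $t\to+\infty$. We write $(c;q)_n=\prod_{j=0}^{n-1}(1-cq^j)$ and
$$
q=e^{-2\pi\hbar},\qquad a=-e^{-2\pi\ve},\qquad \xi_{m,+}=q^m,\qquad \xi_{m,-}=aq^m .
$$

\begin{theor}\label{th1}
Each of the families $\{\pin_n\}$ and $\{\pout_{m,\nu}\}$ is an orthonormal basis in the space of solutions of (\ref{Sch}). Their constant phases can be chosen so that
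\begin{equation}\label{main}
\boxed{\ \langle\pout_{m,\nu},\pin_n\rangle=
\sqrt{\frac{w_{m,\nu}}{(-a)^nq^{n(n-1)/2}(q;q)_n}}\;\,U_n^{(a)}(\xi_{m,\nu};q)\ }
\end{equation}
where $U_n^{(a)}$ are the Al-Salam--Carlitz polynomials (\ref{ASC}) and
\begin{equation}\label{w}
w_{m,\nu}=\frac{q^m}{(q;q)_m\,(-qe^{2\pi\nu\ve};q)_m\,(-e^{-2\pi\nu\ve};q)_\infty}\,.
\end{equation}
\end{theor}

In particular, $w_{m,\nu}$ is the final distribution of a particle that starts in the ground state. Such a particle ends in the right well with probability
\begin{equation}\label{sel}
\sum_{m\ge0}w_{m,+}=\sum_{j\in\mathbb Z+\frac12,\ j>0}e^{-\pi\hbar j^2+2\pi\ve j}\ \Big/ \sum_{j\in\mathbb Z+\frac12}e^{-\pi\hbar j^2+2\pi\ve j}.
\end{equation}

The same method applies to the breaking of a continuous symmetry. Take $H=\frac12|p|^2+\frac12|x|^4-\frac t2|x|^2$ in $\mathbb R^d$, $d\ge2$, and fix a spherical harmonic of degree $\ell$. In this sector let $\pin_j$ approach the $j$-th radial state of the harmonic well at the origin. Let $\pout_m$ be the solution whose radial function, viewed in $L^2(0,\infty)$, approaches $T_+e_m$.

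\begin{theor}\label{th2}
Both families are orthonormal bases of the sector. With $N=d+2\ell$,
\begin{equation}\label{main2}
\boxed{\ |\langle\pout_m,\pin_j\rangle|^2=
\frac{q^{N(m-j)}(q^N;q^2)_\infty\,(q^N;q^2)_j}{(q^2;q^2)_m\,(q^2;q^2)_j}\;
p_j(q^{2m};q^{N-2}|q^2)^2\ }
\end{equation}
where $p_j$ are the little $q$-Laguerre polynomials (\ref{LQL}).
\end{theor}

Both theorems rest on Propositions \ref{cons}, \ref{in} and \ref{out}. They give all transition probabilities between the asymptotic levels. We do not compute the phases of the asymptotic states relative to a prescribed normalization.

Section 2 constructs the asymptotic states. In Section 3 we derive the pair (\ref{pair}) and the integral of motion. This integral is evaluated at large times in Section 4, and the theorems are deduced in Section 5. Appendix A treats special cases, including (\ref{sel}) and the classical limit. Appendix B collects the two-level problems and the $q$-polynomials that we use.

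\section{Asymptotic States}

\subsection{Propagators}\label{prop}

Let $\mathcal N=|p|^2+|x|^4+1$ act on vector-valued functions on $\mathbb R^d$, and let $\mathcal H^k$ be the domain of $\mathcal N^{k/2}$. The intersection of these spaces is the Schwartz space. We use the following standard result \cite[Theorem 1.2]{MR}. Suppose $\mathcal L(s)$ is symmetric, and $\mathcal L(s)$ and $[\mathcal L(s),\mathcal N]$ are continuous families of bounded operators $\mathcal H^{k+2}\to\mathcal H^k$ for all $k\ge0$. Then the equation $i\p_s\Phi=\mathcal L\Phi$ has a unique unitary propagator $W(s,s_0)$, and it is locally bounded on every $\mathcal H^k$.

Give $x$ weight $1$ and $p$ weight $2$. A polynomial in $x,p$ of weight at most $4$ maps $\mathcal H^{k+2}$ to $\mathcal H^k$. The operators $H$, $K$, $A$ and their commutators with $\mathcal N$ are such polynomials, so the result applies to them.

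All our approximations are justified by Duhamel's inequality. For a Schwartz-valued $C^1$ function $\Phi(s)$ it reads
\begin{equation}\label{Duh}
\|W(s,s_0)\Phi(s_0)-\Phi(s)\|\le\Bigl|\int_{s_0}^s\|(\mathcal L-i\p_{s'})\Phi(s')\|\,ds'\Bigr| .
\end{equation}

\subsection{Existence and completeness}

Throughout the paper $\Lambda=\tau^{3/4}$.

\begin{predl}\label{states}
The solutions $\pin_n$ and $\pout_{m,\nu}$ exist and are unique up to constant phases. Each family is orthonormal, and $\{\pin_n\}$ is complete.
\end{predl}

\Proof The substitution $\psi=T_\nu u$ turns (\ref{Sch}) into
$$
i\hbar\,\p_tu=\sqrt\tau\,\bigl(h+\Lambda^{-1}V_1+\Lambda^{-2}V_2+c(t)\bigr)u .
$$
Here $c(t)$ is a real scalar, and $V_1,V_2$ are symmetric polynomials in $X,P$ with constant coefficients. Explicitly, $V_1$ is a combination of $X$, $X^3$ and $P$, and $V_2$ is a combination of $X^4$ and $XP+PX$.

Second order perturbation theory gives $u=e_n+\Lambda^{-1}u_1+\Lambda^{-2}u_2$, where $u_1,u_2$ are finite sums of Hermite functions. This is an eigenvector of the operator in brackets, with a real eigenvalue, up to an error $O(\Lambda^{-3})$. Also $\p_tu=O(\tau^{-7/4})$. After multiplication by the dynamical phase, $u$ therefore solves the equation with the integrable error $O(\tau^{-7/4})$, and (\ref{Duh}) gives existence. Uniqueness and orthonormality follow because scalar products of solutions are constant in time.

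For completeness, take a normalized Schwartz solution $\psi$ and consider expectation values at $t=-\tau$. With $G=\frac12(xp+px)$ we have
$$
\frac{d}{d\tau}\langle H\rangle=\frac12\langle x^2\rangle,\qquad
\frac{d}{d\tau}\langle G\rangle=\langle\tau x^2-p^2+2x^4-\ve x\rangle .
$$
Hence $I=\langle\tau^{-1/2}H-\frac14\tau^{-3/2}G\rangle$ satisfies
$$
\frac{dI}{d\tau}=\frac34\,\tau^{-3/2}\langle\ve x-x^4\rangle+\frac38\,\tau^{-5/2}\langle G\rangle .
$$
Now $|\langle G\rangle|\le\langle h\rangle$, and $I\ge\frac12\langle h\rangle-1$ for large $\tau$. So $dI/d\tau\le C\tau^{-3/2}+C\tau^{-5/2}(I+1)$, and $\langle h\rangle$ stays bounded as $\tau\to\infty$. It follows that
$\sum_{n\le n_0}|\langle T_0e_n,\psi(-\tau)\rangle|^2\ge1-C/n_0$.
In the limit we get $\sum_{n\le n_0}|\langle\pin_n,\psi\rangle|^2\ge1-C/n_0$. Thus $\psi$ lies in the closed span of the $\pin_n$, and Schwartz solutions are dense. \qed

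\section{The Linear Problems and an Integral of Motion}

\subsection{The compatibility condition}

As in \cite{ZZ}, we leave the potential arbitrary and let compatibility determine it.

\begin{predl}
Let $K=\hbar^{-1}\bigl(\frac12p^2+V(x,t)\bigr)+z\sigma_3+x\sigma_1$ and $A=M\sigma_3+Y\sigma_1-2p\,\sigma_2$, where $M$ and $Y$ are smooth functions of $x,z,t$. Then
\begin{equation}\label{zc}
\p_tA-\p_zK+i[K,A]=0
\end{equation}
holds if and only if, after a shift of $t$, we have $V_x=2x^3-tx-\ve$ with a constant $\ve$, and $A$ is as in (\ref{pair}).
\end{predl}

\Proof Writing $\{\cdot,\cdot\}$ for the anticommutator, we find that the left hand side of (\ref{zc}) equals
$$
\bigl(M_t-1+\tfrac12\{p,M_x+4x\}\bigr)\sigma_3+\bigl(Y_t+\tfrac12\{p,Y_x-4z\}\bigr)\sigma_1+2(V_x-zY+xM)\sigma_2 .
$$
The first two terms vanish exactly when $M=t-2x^2+M_0(z)$ and $Y=4zx+Y_0(z)$. What remains is the functional equation
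$$
V_x(x,t)=2x^3-tx+\bigl(4z^2-M_0(z)\bigr)x+zY_0(z).
$$
Its left hand side does not depend on $z$. Hence $M_0-4z^2$ and $zY_0$ are constants. \qed

Let $U_z(t,s)$ and $W_t(z,Z)$ be the propagators of the first and the second equation in (\ref{pair}). Then
\begin{equation}\label{flat}
W_t(z,Z)\,U_Z(t,s)=U_z(t,s)\,W_s(z,Z).
\end{equation}
Indeed, apply the left hand side to a Schwartz vector and call the result $\Psi(z,t)$. It is smooth in $(z,t)$ by Duhamel's formula. By (\ref{zc}), the function $(i\p_t-K)\Psi$ solves the equation in $z$. It vanishes at $z=Z$, so it vanishes identically.

\subsection{The conserved operator}

For large $z$ the spin in the first equation of (\ref{pair}) is frozen, and that equation reduces to (\ref{Sch}). For small $z$ the same equation conserves $\sigma_1$. We therefore carry $\sigma_1$ from small to large $z$. Let $\up,\dn$ be the eigenvectors of $\sigma_3$, let $E\psi=\psi\otimes\up$, and set
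\begin{equation}\label{Q}
Q_t=E^*\,W_t(z,Z)^*\,\sigma_1\,W_t(z,Z)\,E,\qquad
J_t=\frac{Q_t\cosh\pi\ve+\sinh\pi\ve}{q\,e^{\pi\ve}} .
\end{equation}
These are self-adjoint operators on $L^2(\mathbb R)$, and $\|Q_t\|\le1$.

\begin{predl}\label{cons}
Let $\varphi,\psi$ be solutions of (\ref{Sch}) and let $\tau$ be fixed. As $z\to0$ and $Z\to\infty$,
$$
\langle\varphi(\tau),J_\tau\psi(\tau)\rangle-\langle\varphi(-\tau),J_{-\tau}\psi(-\tau)\rangle\to0 .
$$
\end{predl}

\Proof It suffices to treat $Q_t$ and Schwartz solutions. The vector
$e^{-iZt}\bigl(\psi\otimes\up+\frac{x\psi}{2Z}\otimes\dn\bigr)$
solves the first equation in (\ref{pair}) at $z=Z$ up to $O(1/Z)$. By (\ref{Duh}),
$$
U_Z(\tau,-\tau)E\psi(-\tau)=e^{-2iZ\tau}E\psi(\tau)+O(1/Z),
$$
and likewise for $\varphi$. Next, $[K,\sigma_1]=2iz\sigma_2$, so
$\|U_z(\tau,-\tau)^*\sigma_1U_z(\tau,-\tau)-\sigma_1\|\le4z\tau$.
The claim now follows from (\ref{flat}). \qed

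\section{The Integral of Motion at Large Times}

We study the equation in $z$ at $t=\pm\tau$. Conjugate it by $T_\nu$ and put $z=\sqrt\tau\,\zeta$. It becomes $i\p_\zeta\Psi=\mathcal A\Psi$, where for $\nu=0$
\begin{equation}\label{Ain}
\mathcal A=\Lambda^2(4\zeta^2-1)\sigma_3+\Lambda(4\zeta X\sigma_1-2P\sigma_2)-2X^2\sigma_3-\frac{\ve}{\zeta}\,\sigma_1 ,
\end{equation}
and for $\nu=\pm1$
\begin{equation}\label{Aout}
\mathcal A=\Lambda^2\zeta\,(4\zeta\sigma_3+2\sqrt2\,\nu\sigma_1)
+\Lambda\bigl(4\zeta X\sigma_1-2\sqrt2\,\nu X\sigma_3-2P\sigma_2\bigr)-2X^2\sigma_3-\frac{\ve}{\zeta}\,\sigma_1 .
\end{equation}
In the second case we rotate the spin. Define $r$ and $\theta\in(-\frac\pi2,\frac\pi2)$ by
$$
r=\sqrt{16\zeta^2+8},\qquad r\cos\theta=4\zeta,\qquad r\sin\theta=2\sqrt2\,\nu,
$$
and put $\Psi=e^{-i\theta\sigma_2/2}\Phi$. In the first case put $\Psi=\Phi$. In both cases
\begin{equation}\label{block}
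i\p_\zeta\Phi=\begin{pmatrix}\mu+D&L^*\\ L&-\mu-D\end{pmatrix}\Phi,\qquad L=L_0+L_1,
\end{equation}
with the following entries:
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
 & $\nu=0$ & $\nu=\pm1$\\ \hline
$\mu$ & $\Lambda^2(4\zeta^2-1)$ & $\Lambda^2\zeta r$\\ \hline
$D$ & $-2X^2$ & $-2X^2\cos\theta-(\ve/\zeta)\sin\theta$\\ \hline
$L_0$ & $\Lambda(4\zeta X-2iP)$ & $\Lambda(rX-2iP)$\\ \hline
$L_1$ & $-\ve/\zeta$ & $2X^2\sin\theta-4\ve/r-i\theta'/2$\\ \hline
$D+L_0^*L_0/2\mu$ & $(4h+4\hbar\zeta)/(4\zeta^2-1)$ & $(4h+\hbar r)/(\zeta r)-(\ve/\zeta)\sin\theta$\\ \hline
\end{tabular}
\end{center}
The last row follows from $[X,P]=i\hbar$. The essential fact is that the operator in this row is diagonal in the basis $e_n$.

We introduce an auxiliary large number $R$. The notation $f\simeq g$ means that $\|f-g\|$ tends to zero when first $z\to0$ and $Z\to\infty$, then $\tau\to\infty$, and finally $R\to\infty$, with upper limits taken at each step. We abbreviate $e_n\otimes\up$ to $e_n\up$.

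\subsection{Away from the resonances}

\begin{lemma}\label{off}
Let $1\le R\le\Lambda/8$. Take any interval contained in $\{\zeta\ge R/\Lambda\}$ if $\nu=\pm1$, or in $\{\zeta\ge R/\Lambda^2,\ |\zeta-\frac12|\ge R/\Lambda\}$ if $\nu=0$. The evolution (\ref{block}) along this interval multiplies each of the vectors $e_n\up$, $e_n\dn$ by a phase factor, up to an error at most $C_n(R^{-1}+\Lambda^{-1}\log\Lambda)$.
\end{lemma}

\Proof Put $e=e_n$ and let $\kappa(\zeta)$ be the real eigenvalue of $D+L_0^*L_0/2\mu$ on $e$. Consider
$$
\Phi=e^{-i\int(\mu+\kappa)d\zeta}\begin{pmatrix}e\\ v\end{pmatrix},\qquad
v=\frac{Le}{2\mu}-\frac{(D+\kappa)Le}{4\mu^2}.
$$
Apart from the phase factor, the error of $\Phi$ in (\ref{block}) has the components
\begin{equation}\label{res}
\frac{(L^*L-L_0^*L_0)e}{2\mu}-\frac{L^*(D+\kappa)Le}{4\mu^2},\qquad\quad
\frac{(D+\kappa)^2Le}{4\mu^2}-i\p_\zeta v .
\end{equation}
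These are polynomials in $X,P$ of bounded degree applied to a fixed Hermite function, so it is enough to estimate their coefficients.

Put $\rho=|\zeta-\frac12|$ for $\nu=0$ and $\rho=\zeta$ for $\nu=\pm1$. Then
$$
|\mu|\asymp\Lambda^2\rho\,(1+\zeta),\qquad L_0=O\bigl(\Lambda(1+\zeta)\bigr),\qquad D,\ \kappa=O(1+\rho^{-1}).
$$
Also $L_1=O((1+\zeta)^{-1})$, except in the range $\nu=0$, $\zeta\le\frac14$, where $L_1=O(\zeta^{-1})$. Differentiation in $\zeta$ multiplies these bounds by $O(\rho^{-1})$, and the exceptional bound by $O(\zeta^{-1})$.

Outside the exceptional range we use $\Lambda\rho\ge R$ and $\rho\le1+\zeta$. This gives $\|v\|\le C/(\Lambda\rho)\le C/R$, and both terms (\ref{res}) are at most $C/(\Lambda\rho^2)$. The integral of the last bound is $O(1/R)$.

In the exceptional range $\|v\|\le C(\Lambda^{-1}+\Lambda^{-2}\zeta^{-1})$, and the terms (\ref{res}) are at most $C(\Lambda^{-1}\zeta^{-1}+\Lambda^{-2}\zeta^{-2})$. The integral is $O(\Lambda^{-1}\log\Lambda+R^{-1})$.

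Now (\ref{Duh}) proves the claim for $e_n\up$. For $e_n\dn$ replace $(\mu,D,L)$ by $(-\mu,-D,L^*)$. The operator $D+L_0L_0^*/2\mu$ differs from the last row of the table only by the sign of the term with $\hbar$, so the same proof applies. \qed

\subsection{The case $t\to-\infty$}

Set $b_n=\sqrt{-a\,q^n(1-q^{n+1})}$, so that $b_{-1}=0$.

\begin{predl}\label{in}
There are numbers $u_n$ of modulus one, depending on $z,Z,\tau,R$, such that
$$
J_{-\tau}T_0e_n\simeq T_0\bigl((1+a)q^ne_n+u_nb_ne_{n+1}+\bar u_{n-1}b_{n-1}e_{n-1}\bigr).
$$
\end{predl}

\Proof We follow the evolution from $\zeta=Z/\sqrt\tau$ down to $\zeta=z/\sqrt\tau$. Lemma \ref{off} covers everything except two windows.

In the first window $s=\Lambda(\zeta-\frac12)\in[-R,R]$. By (\ref{Ain}) the generator of the evolution in $s$ is
$$
4s\sigma_3+2X\sigma_1-2P\sigma_2+O(\Lambda^{-1}),
$$
where the remainder is a polynomial in $X,P$ with coefficients $O(\Lambda^{-1})$ for fixed $R$. We have $(X-iP)e_n=\sqrt{2\hbar(n+1)}\,e_{n+1}$. So the main part preserves the line spanned by $e_0\dn$ and each plane $\Pi_n$ spanned by $e_n\up$ and $e_{n+1}\dn$. On $\Pi_n$ it equals $4s\sigma_3+g\sigma_1$ with $g^2=8\hbar(n+1)$. The remainder is negligible by (\ref{Duh}).

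Combining this with Lemma \ref{off}, we see that the evolution down to $\zeta=R/\Lambda^2$ agrees on each basis vector, in the sense $\simeq$, with a unitary operator $B$ preserving the same line and planes. By the Landau--Zener formula (\ref{LZ}),
$$
B\,e_n\up=\alpha_ne_n\up+\beta_ne_{n+1}\dn,\qquad |\alpha_n|^2\simeq q^{n+1},\qquad|\beta_n|^2\simeq1-q^{n+1}.
$$

In the second window $s=\Lambda^2\zeta\le R$, and the generator is $-\sigma_3-\ve\sigma_1/s+O(\Lambda^{-1})$, uniformly as $s\to0$. The main part acts on the spin only. Let $C$ be its $2\times2$ evolution matrix. The matrix $\Sigma=C^*\sigma_1C$ is Hermitian, unitary and traceless, so Lemma \ref{two}(i) gives
$$
\Sigma_{11}=-\Sigma_{22}\simeq\tanh\pi\ve,\qquad|\Sigma_{12}|\simeq1/\cosh\pi\ve .
$$

Thus $W\Phi\simeq CB\Phi$, uniformly for unit vectors $\Phi$ in the span of finitely many basis vectors. Here $W$ is $W_{-\tau}(z,Z)$ conjugated by $T_0$. Take $\Phi=e_n\up$ and $\Phi'=B^*\Sigma B\Phi$, which lies in a fixed span of this kind. Then
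$$
W^*\sigma_1W\Phi\simeq W^*\sigma_1CB\Phi=W^*CB\Phi'\simeq\Phi'.
$$
Hence $Q_{-\tau}$ acts on $e_n$ as the Hermitian tridiagonal matrix $E^*B^*\Sigma BE$. Its diagonal entries and the moduli of its subdiagonal entries are
$$
(|\alpha_n|^2-|\beta_n|^2)\Sigma_{11}\simeq(2q^{n+1}-1)\tanh\pi\ve,\qquad
|\alpha_{n+1}\beta_n\Sigma_{12}|\simeq\frac{\sqrt{q^{n+2}(1-q^{n+1})}}{\cosh\pi\ve}.
$$
Substitution into (\ref{Q}) gives the claim. \qed

\subsection{The case $t\to+\infty$}

\begin{predl}\label{out}
For $\nu=\pm1$ we have $J_\tau T_\nu e_m\simeq\xi_{m,\nu}T_\nu e_m$.
\end{predl}

\Proof At the starting point $\theta\to0$ as $Z\to\infty$. By Lemma \ref{off}, the vectors $e_m\up$ and $e_{m+1}\dn$ only acquire phases in the rotating frame down to $\zeta=R/\Lambda$. At that point $\theta=\nu\pi/2+O(R/\Lambda)$.

In the window $s=\Lambda\zeta\le R$ we use the constant frame $\theta=\nu\pi/2$, in which the original $\sigma_1$ becomes $\nu\sigma_3$. By (\ref{Aout}) the generator is
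$$
\Bigl(2\sqrt2\,s-\frac{\nu\ve}{s}\Bigr)\sigma_3+2\sqrt2\,X\sigma_1-2P\sigma_2+O(\Lambda^{-1}),
$$
uniformly as $s\to0$. Now $(\sqrt2X-iP)e_m=\sqrt{2\sqrt2\,\hbar(m+1)}\,e_{m+1}$. So the main part preserves the plane $\Pi_m$. On this plane it is the operator of Lemma \ref{two}(ii) with
$$
v=2\sqrt2,\qquad\eta=\nu\ve,\qquad g^2=8\sqrt2\,\hbar(m+1),\qquad e^{-\pi g^2/2v}=q^{m+1}.
$$

The matrix $\nu\sigma_3$ also preserves $\Pi_m$. Arguing as in the previous proof, we get $W^*\sigma_1W\,e_m\up\simeq\lambda\,e_m\up+\lambda'e_{m+1}\dn$, where by Lemma \ref{two}(ii)
$$
\lambda=\frac{\nu\,e^{\pi\nu\ve}q^{m+1}-\sinh\pi\ve}{\cosh\pi\ve}.
$$
The operator $E^*$ removes the second term. By (\ref{Q}) the resulting eigenvalue of $J_\tau$ is $\nu e^{\pi(\nu-1)\ve}q^m=\xi_{m,\nu}$. \qed

\section{Transition Probabilities}

\subsection{The case $d=1$}

We prove Theorem \ref{th1}. Fix $(m,\nu)$ and put $S_n=\langle\pout_{m,\nu},\pin_n\rangle$. Apply Proposition \ref{cons} to these two solutions. At $t=\tau$ move $J_\tau$ to the first factor and use Proposition \ref{out}. At $t=-\tau$ use Proposition \ref{in}. The result is
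$$
\xi_{m,\nu}S_n\simeq(1+a)q^nS_n+u_nb_nS_{n+1}+\bar u_{n-1}b_{n-1}S_{n-1}.
$$
The $u_n$ now include the time-dependent phases of the states $\pin_n$. They do not depend on $(m,\nu)$.

By a diagonal procedure, choose a sequence of parameters $(z,Z,\tau,R)$ along which the errors in these countably many relations tend to zero and every $u_n$ converges. Absorb the limits of the $u_n$ into the constant phases of the $\pin_n$. Then
\begin{equation}\label{rec}
\xi_{m,\nu}S_n=b_nS_{n+1}+(1+a)q^nS_n+b_{n-1}S_{n-1}.
\end{equation}
This is the recurrence (\ref{ASC}) in orthonormal form. Hence
$$
S_n=S_0\,\frac{U_n^{(a)}(\xi_{m,\nu};q)}{b_0\cdots b_{n-1}},\qquad (b_0\cdots b_{n-1})^2=(-a)^nq^{n(n-1)/2}(q;q)_n .
$$

Since $\{\pin_n\}$ is complete, $(S_n)$ is a unit eigenvector of the bounded Jacobi matrix in (\ref{rec}). Therefore $|S_0|^2$ is the mass at $\xi_{m,\nu}$ of the orthogonality measure, which is $w_{m,\nu}$ (Appendix B). Choosing the phase of $\pout_{m,\nu}$ so that $S_0>0$ gives (\ref{main}).

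The points $\xi_{m,\nu}$ carry the whole measure. So $\sum_{m,\nu}|\langle\pout_{m,\nu},\pin_n\rangle|^2=1$ for every $n$, and $\{\pout_{m,\nu}\}$ is complete as well. \qed

\subsection{The case $d\ge2$}

We prove Theorem \ref{th2}. Now $\ve=0$ and $J_t=Q_t/q$.

{\bf The linear problems.} Let $\gamma_1,\dots,\gamma_d$ be Hermitian matrices with $\{\gamma_i,\gamma_j\}=2\delta_{ij}$, acting on a tensor factor separate from the spin. In (\ref{pair}) take $x=\sum\gamma_jx_j$ and $p=\sum\gamma_jp_j$. Their squares are $|x|^2$ and $|p|^2$, and
$$
\frac i\hbar[H,x]=p,\qquad\frac i\hbar[H,p]=tx-2x^3 .
$$
These two relations imply (\ref{zc}) for the pair (\ref{pair}). So Section \ref{prop}, formula (\ref{flat}) and Proposition \ref{cons} remain valid.

Take a constant vector $y\ne0$ with $(\gamma_1+i\gamma_2)y=0$, and put $\mathcal Y=(x_1+ix_2)^\ell y$. Then
$$
p\,x^n\mathcal Y=-i\hbar\,[n]\,x^{n-1}\mathcal Y,\qquad
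[n]=\begin{cases}n,& n\text{ even},\\ n+N-1,& n\text{ odd}.\end{cases}
$$
The vectors $f(x)\mathcal Y$ form an invariant subspace. Put $k=(N-1)/2$. The map $f(x)\mathcal Y\mapsto|x|^kf(x)$ identifies this subspace with $L^2(\mathbb R)$, up to a constant factor in the norm. Under this map $x$ becomes the coordinate and $p$ becomes the Dunkl operator \cite{Dun}:
$$
p=-i\hbar\Bigl(\p_x-\frac kx\,\mathcal R\Bigr),\qquad
[x,p]=i\hbar(1+2k\mathcal R),\qquad
p^2=\hbar^2\Bigl(-\p_x^2+\frac{k(k-\mathcal R)}{x^2}\Bigr),
$$
where $\mathcal R$ is the reflection $x\to-x$. Even functions represent the sector of angular momentum $\ell$.

{\bf The limit $t\to-\infty$.} The eigenfunctions of $h$ now satisfy
$$
he_n=\hbar(n+N/2)e_n,\qquad\mathcal Re_n=(-1)^ne_n,\qquad(X-iP)e_n=\sqrt{2\hbar[n+1]}\,e_{n+1}.
$$
The proof of Proposition \ref{states} for the initial states is unchanged. In the last row of the table, $\hbar\zeta$ is replaced by $\hbar\zeta(1+2k\mathcal R)$. This is still diagonal, so Lemma \ref{off} holds. In the Landau--Zener window $|\alpha_n|^2\simeq q^{[n+1]}$. Thus Proposition \ref{in} holds with zero diagonal and with
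\begin{equation}\label{bd}
b_n^2=q^{[n+2]-2}\bigl(1-q^{[n+1]}\bigr).
\end{equation}

{\bf The limit $t\to+\infty$.} We work on $x>0$ with $\nu=+1$. Multiply all trial functions by $\chi(X/\Lambda)$, where $\chi$ is smooth, supported in $(-\frac12,\frac12)$ and equal to $1$ near $0$. Let $e_{m,\varsigma}$ be the normalized extension of $T_+(\chi e_m)$ with parity $\varsigma=\pm1$. In the proof of Proposition \ref{states}, the centrifugal term adds a constant to $V_2$ and an error $O(\Lambda^{-3})$. So there are solutions $\pout_{m,\varsigma}$ approaching $e_{m,\varsigma}$.

The operator $\mathcal R\sigma_3$ commutes with $A$, and $Ee_{m,\varsigma}$ lies in its eigenspace with eigenvalue $\varsigma$. A vector in this eigenspace is determined by its restriction to $x>0$. There $A$ equals the one-dimensional operator plus $c\,\sigma_1/x$, with $c=2\hbar k\varsigma$. So (\ref{Aout}) acquires the term $F\sigma_1$, where
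$$
F=\frac{c}{2^{-1/2}+X/\Lambda}
$$
is bounded on the support of $\chi$.

In (\ref{block}) this adds $F\sin\theta$ to $D$ and $F\cos\theta$ to $L$. The new terms of first order in $F$ combine to
$$
F\sin\theta+\frac{(L_0^*F+FL_0)\cos\theta}{2\mu}
=\frac{4F}{r}\Bigl(2^{-1/2}+\frac X\Lambda\Bigr)+O(\Lambda^{-2}r^{-2})
=\frac{4c}{r}+O(\Lambda^{-2}r^{-2}).
$$
We add the real scalar $4c/r$ to $\kappa$. The other new terms in $L^*L/2\mu$ are $O(1/\mu)$. The cutoff contributes $4[h,\chi]e_m/(\zeta r)$, which is smaller than $C/(\Lambda\zeta^2)$. The sizes of $D$ and $L$ are unchanged. Hence Lemma \ref{off} holds, with phases that depend on $\varsigma$.

In the window $s=\Lambda\zeta\le R$ the new term is $O(\Lambda^{-1})$, so the model problem is that of Proposition \ref{out} for both values of $\varsigma$. Finally, $\sigma_1$ interchanges the two eigenspaces of $\mathcal R\sigma_3$. The proof of Proposition \ref{out} therefore gives
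$$
J_\tau e_{m,+}\simeq u\,q^me_{m,-},\qquad J_\tau e_{m,-}\simeq\bar u\,q^me_{m,+},\qquad|u|=1 .
$$

{\bf The recurrence.} Let $\mathcal J$ be the Jacobi matrix with zero diagonal and off-diagonal entries (\ref{bd}). Put $S^\varsigma_n=\langle\pout_{m,\varsigma},\pin_n\rangle$. Pass to a subsequence and adjust phases as in Section 5.1. We obtain $\mathcal JS^\pm=q^mS^\mp$, and so $\mathcal J^2S^+=q^{2m}S^+$.

The unit vector $S^+$ is supported on even indices $n=2j$, which label the radial levels. On these indices $\mathcal J^2$ has diagonal entries $A_j+C_j$ and off-diagonal entries $\sqrt{A_jC_{j+1}}$, where
$$
A_j=b_{2j}^2=q^{2j}(1-q^{2j+N}),\qquad C_j=b_{2j-1}^2=q^{2j+N-2}(1-q^{2j}).
$$
This is the Jacobi matrix of the polynomials (\ref{LQL}) with base $q^2$ and $\alpha=q^{N-2}$. Formula (\ref{main2}) and the completeness of the final states follow from (\ref{LQLo}) as before. \qed

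\section*{Appendix A: Special Cases}
\addcontentsline{toc}{section}{Appendix A: Special Cases}
\def\theequation{A.\arabic{equation}}
\setcounter{equation}{0}

\subsection*{The choice of the well}

We use Euler's identities
$$
\sum_{m\ge0}\frac{s^m}{(q;q)_m}=\frac1{(s;q)_\infty},\qquad
(s;q)_\infty=\sum_{l\ge0}\frac{(-s)^lq^{l(l-1)/2}}{(q;q)_l}.
$$
Expanding $(q^{m+1}/a;q)_\infty$ by the second and summing over $m$ by the first, we get
\begin{equation}
\sum_{m\ge0}w_{m,+}=\sum_{m\ge0}\frac{q^m(q^{m+1}/a;q)_\infty}{(q;q)_m(a;q)_\infty(q/a;q)_\infty}
=\frac{\sum_{l\ge0}q^{l(l+1)/2}e^{2\pi\ve l}}{(q;q)_\infty(a;q)_\infty(q/a;q)_\infty}.
\end{equation}
By Jacobi's triple product, the denominator is the same sum taken over all $l\in\mathbb Z$. This proves (\ref{sel}), with $j=l+\frac12$.

As $\hbar\to\infty$, the probability (\ref{sel}) tends to $1/(1+e^{-2\pi\ve})$. As $\hbar\to0$ with $\ve=y\sqrt{\hbar/2\pi}$, it tends to the standard normal distribution function at $y$.

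\subsection*{The ground state at $\ve=0$}

For every $d\ge1$ (summing over the two wells if $d=1$), the final level $m$ has probability
\begin{equation}\label{A2}
\frac{q^{dm}\,(q^d;q^2)_\infty}{(q^2;q^2)_m}.
\end{equation}
By the first Euler identity, $m$ is distributed as a sum of independent geometric variables with ratios $q^{d},q^{d+2},q^{d+4},\dots$ In particular, the system stays unexcited with probability $(q^d;q^2)_\infty$, and the mean of $m$ is $\sum_{j\ge0}q^{d+2j}/(1-q^{d+2j})$.

\subsection*{The classical limit}

Let $\hbar\to0$ and $\hbar n\to I>0$, and put $y=e^{-2\pi I}$. The moments of $\xi_{m,\nu}$ in the state $\pin_n$ are the $(n,n)$ entries of the powers of the Jacobi matrix in (\ref{rec}). Near the index $n$ the coefficients of this matrix tend to constants. Hence $\xi_{m,\nu}$ converges in law to
$$
(1+a)y+2\sqrt{-a\,y(1-y)}\,\cos\phi
$$
with $\phi$ uniform on the circle. For $\ve=0$ the final action $I'=\hbar m$ thus obeys $e^{-2\pi I'}=2\sqrt{y(1-y)}\,|\cos\phi|$. This is the connection formula of \cite{IK} with a random initial phase.

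\section*{Appendix B: Special Functions}
\addcontentsline{toc}{section}{Appendix B: Special Functions}
\def\theequation{B.\arabic{equation}}
\setcounter{equation}{0}

\subsection*{Two-level problems}

Let $v,g>0$, and let $c$ solve $ic'=(vs\sigma_3+g\sigma_1)c$ with $c(R)=\up$. The Landau--Zener formula \cite{Zen} states that
\begin{equation}\label{LZ}
\lim_{R\to\infty}|c_1(-R)|^2=e^{-\pi g^2/v}.
\end{equation}
We also need two problems on the half-line.

\renewcommand{\thelemma}{B.\arabic{lemma}}
\setcounter{lemma}{0}
\begin{lemma}\label{two}
Let $c(R)=\up$, let $\ve,\eta\in\mathbb R$, and take first $s\to0$ and then $R\to\infty$.

(i) If $ic'=(-\sigma_3-\ve\sigma_1/s)c$, then $\langle c,\sigma_1c\rangle\to\tanh\pi\ve$.

(ii) If $ic'=\bigl((vs-\eta/s)\sigma_3+g\sigma_1\bigr)c$, then
$$
\langle c,\sigma_3c\rangle\to\frac{e^{\pi\eta-\pi g^2/2v}-\sinh\pi\eta}{\cosh\pi\eta}.
$$
\end{lemma}

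\Proof The evolution is unitary. So we may replace $c$ by a solution that tends to $\up$, up to a phase, as $s\to\infty$. We use the standard asymptotics of the Hankel and Tricomi functions \cite[Chapters 10, 13]{DLMF}, and $|\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$.

(i) In the eigenbasis of $\sigma_1$ the equations are $ic_\pm'=-c_\mp\mp\ve c_\pm/s$. Hence $c_+''+\bigl(1+(\ve^2+i\ve)/s^2\bigr)c_+=0$. The required solution is
$$
c_+=\tfrac12\sqrt{\pi s}\;e^{i\pi(2\beta+1)/4}H^{(1)}_\beta(s),\qquad\beta=\tfrac12-i\ve,
$$
since for it $c_\pm\sim e^{is}/\sqrt2$ at infinity. As $s\to0$ we have $H^{(1)}_\beta(s)\sim-\frac i\pi\Gamma(\beta)(s/2)^{-\beta}$. So $|c_+|^2\to e^{\pi\ve}/(2\cosh\pi\ve)$, and $2|c_+|^2-1\to\tanh\pi\ve$.

(ii) Put $c_1=e^{-ivs^2/2}s^{i\eta}f$, so that $g|c_2|=|f'|$. Then $f''-2i(vs-\eta/s)f'+g^2f=0$. In the variable $ivs^2$ this is Kummer's equation. The required solution is
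$$
f=e^{-\pi\delta/2}\,U\bigl(i\delta,\tfrac12+i\eta,ivs^2\bigr),\qquad\delta=g^2/4v,
$$
since for it $|f|\to1$ and $f'\to0$ at infinity. As $s\to0$ the function $U$ tends to $\Gamma(\frac12-i\eta)/\Gamma(\frac12+i\delta-i\eta)$. So
$$
|c_1|^2\to e^{-\pi\delta}\,\frac{\cosh\pi(\delta-\eta)}{\cosh\pi\eta},
$$
and $2|c_1|^2-1$ has the stated limit. \qed

\subsection*{$q$-Polynomials}

The facts below are taken from \cite[Sections 14.24 and 14.20]{KLS}. The monic Al-Salam--Carlitz polynomials $U_n=U_n^{(a)}(\xi;q)$ are defined by $U_{-1}=0$, $U_0=1$ and
\begin{equation}\label{ASC}
\xi U_n=U_{n+1}+(1+a)q^nU_n-aq^{n-1}(1-q^n)U_{n-1}.
\end{equation}
For $a<0$ and $0<q<1$ they are orthogonal with respect to the probability measure with masses
$$
\frac{q^m}{(q;q)_m(q/a;q)_m(a;q)_\infty}\ \text{ at }q^m,\qquad
\frac{q^m}{(q;q)_m(aq;q)_m(1/a;q)_\infty}\ \text{ at }aq^m,\qquad m\ge0 .
$$
For $a=-e^{-2\pi\ve}$ these masses are the numbers (\ref{w}).

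The little $q$-Laguerre polynomials $p_j=p_j(\xi;\alpha|q)$ are defined by $p_0=1$ and
\begin{equation}\label{LQL}
-\xi p_j=A_jp_{j+1}-(A_j+C_j)p_j+C_jp_{j-1},
\end{equation}
where $A_j=q^j(1-\alpha q^{j+1})$ and $C_j=\alpha q^j(1-q^j)$. For $0<\alpha q<1$ they satisfy
\begin{equation}\label{LQLo}
\sum_{m\ge0}\frac{(\alpha q)^m(\alpha q;q)_\infty}{(q;q)_m}\,p_i(q^m)\,p_j(q^m)
=\frac{(\alpha q)^j(q;q)_j}{(\alpha q;q)_j}\,\delta_{ij}.
\end{equation}

\end{document}
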